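# The Picard group of the variety of theta-characteristics of curves on an arbitrary surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a sufficiently ample line bundle on any smooth complex projective surface $X$. We compute the rational Picard group of each component of the variety of theta-characteristics of the curves in $|L|$. Apart from the components that come from line bundles on $X$, a basis consists of the hyperplane class, the determinant bundle, and divisors attached to the square roots of $K_X\otimes L$. When $X$ is simply connected we determine the whole group: its torsion is dual to $H_2(X,\mathbb F_2)/\langle K_X,L\rangle$. For plane curves of odd degree $d\ge7$, the extra divisor corrects Sorger's computation: one component has Picard number three.

## 1. Introduction

A theta-characteristic on a smooth projective surface $X$ with canonical bundle $K$ is a pure one-dimensional sheaf $F$ with a symmetric isomorphism $F\to\mathcal Ext^1(F,K)$. Sorger constructed their moduli space in [12]. In [13] he studied the Picard and class groups of its even and odd components for plane curves of degree $d$, and found rank two for $d\ge7$.

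His method presents a large open set as a quotient of a space of symmetric matrices, and is special to the plane. On other surfaces, the results known to us concern the monodromy, hence the set of components ([3], [2]), or the base of the family [6]. Here we treat every surface.

Let $L$ be $k$-jet ample, for instance a product of $k$ very ample bundles. Let $P^\circ\subset|L|$ be the open set of reduced curves of total Milnor number at most $\mu$, where $\mu$ is a large absolute constant and $k\gg\mu$. Let
$$\pi:\Theta\to P^\circ$$
be the variety of theta-characteristics of these curves. It is smooth, and the curves with anything worse than one node account for a subset of codimension at least two. So the Picard group of a component does not depend on $\mu$. It is the class group of the normalized closure of that component in Sorger's space, modulo any divisors contracted by the support map.

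Put $\mathcal L=\pi^*\mathcal O(1)$, and let $\mathcal D$ be the determinant bundle, with fibre $\det R\Gamma(F)^{-1}$. Each square root $M$ of $K\otimes L$ gives two subvarieties of $\Theta$.

- The sheaves $M|_C$ form a component isomorphic to $P^\circ$, which we call *canonical*.
- On a curve with one node, reverse the sign with which the two branches of $M|_C$ are glued. This changes the parity. The closure of the set of these sheaves is a divisor $W_M$, analogous to the divisor of Wirtinger double covers.

**Theorem 1.1.** *There is an absolute constant $k$ with the following property. Let $X$ be any smooth complex projective surface, $L$ a $k$-jet ample line bundle, and $Y$ a non-canonical component of $\Theta$. Then $\operatorname{Pic}(Y)$ is finitely generated. The classes $\mathcal L$, $\mathcal D$ and the divisors $W_M$ contained in $Y$ form a basis of $\operatorname{Pic}(Y)\otimes\mathbb Q$.*

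If $X$ is simply connected, there is one non-canonical component of each parity and at most one $M$. We then obtain the integral answer.

**Theorem 1.2.** *Suppose also that $X$ is simply connected. Then*
$$H_1(Y,\mathbb Z)\cong H_2(X,\mathbb F_2)/\langle K,L\rangle,\qquad \operatorname{Pic}(Y)\cong\mathbb Z^{2+w}\oplus(\mathbb Z/2)^{\,b_2(X)-s}.$$
*Here $s$ is the dimension of the span of $K$ and $L$ modulo $2$. We have $w=1$ if $M$ exists and the parity of $Y$ differs from that of $M|_C$, and $w=0$ otherwise.*

For example, on a K3 surface with $L$ not divisible by two, both components have Picard group $\mathbb Z^2\oplus(\mathbb Z/2)^{21}$.

In the plane, $M$ exists when $d$ is odd. For $d\ge7$ the divisor $W=W_M$ is missing from [13, Théorème 1.3], and this affects Théorèmes 1.1 and 1.2 there. The corrected statement holds on the whole projective moduli space and needs no largeness assumption.

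**Theorem 1.3.** *Let $d\ge7$ be odd. The non-canonical component of $\Theta_{\mathbb P^2}(d)$ with the parity of $(d^2-9)/8$ has Picard group $\mathbb Z\mathcal L\oplus\mathbb Z\mathcal D\oplus\mathbb ZW$, of index two in its class group. This is the even component for $d\equiv\pm3\pmod 8$, and the odd one for $d\equiv\pm1\pmod 8$.*

We do not make $k$ explicit. Outside the plane we do not give an integral basis, and we do not determine the torsion when $\pi_1(X)\neq1$.

The proofs of the first two theorems have two parts.

- We study subvarieties $T_y\subset Y$ of sheaves with a prescribed singularity at a point $y$. On the normalized curve $C$ these are square roots of $\omega_C(p_1+\dots+p_{2r})$. Moving the $p_i$ along $C$ permutes the square roots transitively, and this lets us compute the low-degree homology of $T_y$.
- We show that $T_y$ detects everything on $Y$ except the $W_M$. This rests on the positivity of ramification divisors, discovered by Ein [4].

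Passing to a boundary divisor by a vanishing theorem is an idea of Arbarello and Cornalba [1]. Our use of characters of point-pushing groups is related to Putman's work [10].

*Notations.* We choose absolute constants $m\ll\mu\ll n\ll k$, in this order. Every linear subsystem below is defined by jets of bounded order at boundedly many points. Elsewhere it separates jets of high order, so singularities there are versally deformed and occur in the usual codimensions. The constant $\mu$ exceeds the Milnor number of every curve we use. We write $V^\nu$ for the normalization of $V$, and $Y$ is always a non-canonical component.

## 2. The variety of theta-characteristics

### 2.1. Local structure

Curves in $P^\circ$ are integral. Indeed, a decomposition $C_1+C_2$ would have $C_1C_2\le\mu$ and $C_i^2\ge k-\mu$, against the Hodge index theorem. So $\Theta$ is closed in the relative compactified Jacobian, and $\pi$ is projective.

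Let $F$ be a theta-characteristic on $C=\{f=0\}$. Lift its form to a minimal resolution of $F_x$ and symmetrize. This presents $F_x$ as the cokernel of a symmetric matrix $A_x$ with $\det A_x=f$, and the same holds for deformations.

**Lemma 2.1.** *The variety $\Theta$ is smooth. So is the map that records jets of bounded order of the $A_x$, modulo change of basis, at boundedly many points.*

*Proof.* On the smooth part of $C$, the sheaf $F$ is a square root of $\omega_C$ and deforms uniquely with $C$. A deformation of $F$ therefore consists of deformations of $f$ and of the $A_x$ with $\det A_x=f$.

To lift one across a small extension of Artin rings, lift the $A_x$ arbitrarily, and lift $f$ so that the equations hold to high order. The cofactors of $A_x$ generate an ideal containing the Jacobian ideal of $f$, hence $\mathfrak m_x^\mu$. So the error is removed by changing $A_x$ in high order. ∎

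A *local condition* is a constructible set of such jets, invariant under change of basis. By the lemma, conditions at different points are independent. Codimensions, closures and local branches can all be computed in the spaces of jets. In particular, sheaves on smooth curves are dense, and those on curves with anything worse than one node have codimension at least two. The same holds away from a finite set $\Sigma$ inside any locus defined by conditions at $\Sigma$.

### 2.2. Quadratic forms

On a smooth curve, theta-characteristics correspond to quadratic forms $q$ on $H_1(C,\mathbb F_2)$ refining the intersection form [8]. Write $q+v$ for the form $a\mapsto q(a)+v\cdot a$. Its parity differs from that of $q$ by $q(v)$. A Dehn twist acts by
$$t_\delta\, q=q+(1+q(\delta))\,\delta. \tag{1}$$
If $\delta$ is the vanishing cycle of a node, the limit of $q$ is invertible there when $q(\delta)=1$. Otherwise it is a direct image from the normalization, $\pi$ is ramified, and we call the node *split*.

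We use the following result, which goes back to Janssen [7].

**Lemma 2.2.** *Let $q$ be a quadratic form on a finite-dimensional $\mathbb F_2$-space $V$. Let $\Delta$ be a spanning set whose intersection graph is connected and has $E_6$ as an induced subgraph. Call $v\mapsto v+\delta$, for $\delta\in\Delta$, a move if it preserves the value of $q$. Then two vectors with the same value of $q$, each admitting a move, are joined by moves.*

*Proof.* Replace $V$ by the free space on $\Delta$, and adjoin a basis vector $e$ with $e\cdot\delta=1+q(\delta)$. Moves become transvections acting on the coset $e+V$. By [11, Theorem 6.2], the non-fixed points of a coset form one orbit for each value of the invariant quadratic form. ∎

The graph is connected whenever $\Delta$ is a single orbit under its own twists.

Let $\Theta\to\bar\Theta\to P^\circ$ be the Stein factorization, and $\bar Y$ the image of $Y$. The connected components of $\pi^{-1}(C)$ correspond to the orbits of local monodromy on the forms of a nearby smooth curve. A sheaf is invertible at $x$ exactly when its forms equal $1$ on all vanishing cycles of $x$, since otherwise $A_x$ deforms to a split node. So invertibility at $x$ is constant on each component of the fibre.

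**Lemma 2.3.** *Let $C$ have a single singular point $x$, of multiplicity at least four. Two theta-characteristics of equal parity that agree on $C\setminus x$ and are not invertible at $x$ lie in the same connected component of $\pi^{-1}(C)$.*

*Proof.* Their forms differ by a class $v$ from the Milnor fibre with $q(v)=0$. The vanishing cycles span the homology of the Milnor fibre and form one orbit. They contain $E_6$, because the singularity deforms to an $E_6$ point. Apply Lemma 2.2. ∎

### 2.3. Moving a fibre

Let $\Sigma$ be a finite set containing the singular points of $C=\{f=0\}$. A connected component of $\pi^{-1}(C)$ is parametrized by a product
$$\Phi=\prod_{x\in\Sigma}\Phi_x .$$
Here $\Phi_x$ is a connected projective variety of self-dual extensions across $x$ of a fixed theta-characteristic on $C\setminus\Sigma$.

Put $\mathbb A=f+H^0(L\otimes I_\Sigma^n)$. By finite determinacy, the germs at $\Sigma$ of the curves along a path in $\mathbb A$ are identified by coordinate changes that are the identity to high order. We can thus compare germs of theta-characteristics.

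Call $F$ *canonical outside $\Sigma$* if it agrees there with some $M|_C$. A sheaf with a split node is never of this kind, because the form of $M|_C$ equals $1$ on every vanishing cycle.

**Lemma 2.4.** *Let $F,F'\in Y$ lie over $\mathbb A$ and have the same germs at $\Sigma$. If neither is canonical outside $\Sigma$, they are joined by a path over $\mathbb A$ along which these germs are constant. Such sheaves exist in $Y$ with any prescribed germs.*

*Proof.* By Lemma 2.1 and path lifting, we may assume that both lie on $C$. Let $C^{\rm out}$ be $C$ minus small balls around $\Sigma$. Sheaves with the given germs come from spin structures on $C^{\rm out}$ with a fixed identification along the boundary. These form a torsor under $V=H_1(C^{\rm out},\mathbb F_2)$.

Let $\Delta\subset V$ be the set of vanishing cycles of the family $\mathbb A$. They act by (1). They form one orbit because the discriminant is irreducible, and they contain $E_6$.

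Take a general line $f+\lambda g$ in $\mathbb A$, and put
$$\mathcal X=\{(p,\lambda)\in (X\setminus\Sigma)\times\mathbb C: f(p)+\lambda g(p)=0\}.$$
Up to homotopy, $\mathcal X$ is $C^{\rm out}$ with thimbles attached. It is also the blow-up of $X\setminus\Sigma$ at the base points, minus the irreducible fibre at infinity. A meridian of that fibre bounds a disc in an exceptional curve. Hence $H_1(\mathcal X)=H_1(X)$, and $\Delta$ spans the kernel of $V\to H_1(X,\mathbb F_2)$.

Suppose $q=1$ on $\Delta$. Then the spin structure extends over the thimbles to a square root of $K\otimes L$ on $\mathcal X$. This root is trivial along the exceptional curves. So it extends across the missing fibre and descends to $X$, and the sheaf is canonical outside $\Sigma$.

Thus $F$ and $F'$ both admit moves. Monodromy in $|L|$ preserves parity and only adds vanishing cycles, so their difference $v$ satisfies $q(v)=0$ and dies in $H_1(X,\mathbb F_2)$. Lemma 2.2 gives the path.

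With $\Sigma$ empty, the same argument shows that the non-canonical components are distinguished by the parity and by a class in a torsor under $H_1(X,\mathbb F_2)$. Translation by $V$ adjusts both invariants, which proves existence. ∎

**Corollary 2.5.**

(a) *The locus in $Y$ defined by an irreducible local condition at $\Sigma$ has exactly one irreducible component whose general sheaf is not canonical outside $\Sigma$.*

(b) *Let $\Phi\subset Y$ be a component of $\pi^{-1}(C)$ whose sheaves have a split node. Fix a local condition at a point $y\notin\operatorname{Sing}C$. There is a homotopy of $\Phi$ in $Y$, keeping the germs at $\operatorname{Sing}C$ constant, which ends in the locus defined by that condition.*

*Proof.* For (a), restrict to a smooth dense open subset of the condition. The non-canonical part maps openly to an irreducible space of $n$-jets. By Lemma 2.4, each fibre lies in a single connected component.

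For (b), take $\Sigma=\operatorname{Sing}C$ and move one sheaf of $\Phi$ by Lemma 2.4. The other extensions across $\Sigma$ move with it. ∎

### 2.4. The loci $Z_{\mathbf x}$

For distinct points $\mathbf x=(x_1,\dots,x_j)$, let $\Lambda_{\mathbf x}$ be the system of curves singular at every $x_i$. Let $Z_{\mathbf x}\subset Y$ consist of the sheaves for which every $A_{x_i}$ has corank at least two. For $j=0$ it is $Y$.

By Lemma 2.1 and Corollary 2.5, $Z_{\mathbf x}$ is normal and irreducible. The open part $Z^\circ_{\mathbf x}$ where the $x_i$ are double points is smooth, with complement of codimension at least two. It parametrizes theta-characteristics on the blow-up $X_{\mathbf x}$.

Let $R\subset Z_{\mathbf x}$ be the closure of the locus with one more split node. For a general linear space $\Pi\subset\Lambda_{\mathbf x}$ of dimension $e\le3$, write $Z^\Pi$ and $R^\Pi$ for the parts over $\Pi$. Only simple singularities occur, so $Z^\Pi\to\Pi$ is finite.

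**Lemma 2.6.** *We have $H^i(Z^\Pi,R^\Pi;G)=0$ for $i<e$ and every abelian group $G$.*

*Proof.* By purity of the branch locus, $Z^\Pi\setminus R^\Pi$ is the étale locus over $\Pi$. The étale locus of a finite map from a normal affine variety onto a smooth one is affine [15]. Apply this to the affine cones. The vertex is ramified because the degree exceeds one. Dividing by $\mathbb G_m$, we find that $Z^\Pi\setminus R^\Pi$ is smooth and affine. The Andreotti–Frankel theorem concludes. ∎

We also use the Lefschetz theorem of [5, II.1.2]: if a smooth variety is quasi-finite and dominant over projective space, the inclusion of the preimage of a general $e$-plane is $e$-connected.

## 3. Theta-characteristics with punctures

### 3.1. The loci $T_y$

Blow up a point $y\in X$, and then a point of the exceptional curve. We get a surface $X'$ with exceptional divisor $E=E_1\cup E_2$, where $E_1^2=-2$ and $E_2^2=-1$. Put
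$$L'=L(-2mE_1-3mE_2).$$
This is $L$ times the $m$-th power of a relatively very ample bundle. It separates all subschemes of length at most $m$. We regard $|L'|$ as a subsystem of $|L|$.

Let $r$ be $1$ or $5$. Let $B$ be the space of tuples $S=(p_1,\dots,p_{2r})$ of distinct points of $X'$. Let $\Lambda_S\subset|L'|$ be the system of curves through $S$, and $U_S$ the set of its smooth members. The $U_S$ are the fibres of a submersion $\mathcal U\to B$. For $C\in U_S$, let $C/S$ be the nodal curve obtained by identifying $p_{2i-1}$ with $p_{2i}$.

When $S\subset E$, the curve $C/S$ maps to $X$, and its invertible theta-characteristics have direct images in $\Theta$. Take $S\subset E_1$ general. Those with direct image in $Y$ form a finite étale cover $T_y^{\rm sm}\to U_S$. It maps birationally to a closed subvariety $T_y\subset Y$. The words "general $y$" will include the auxiliary choices.

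The locus $T_y$ is defined by an irreducible local condition at $y$. Its general sheaf is not canonical outside $y$. Indeed, among the loops around the branches through $E_1$, its form equals $1$ only at the punctures, whereas the form of $M$ has the same value on all of them. So $T_y$ is irreducible, and stays so when irreducible conditions are imposed at other points.

We need three variants:

- $T_y^0\subset T_y$ is given by a small smooth dense open subset of the local condition.
- $\bar T_y$ is the normalization of $\Lambda_S$ in $T_y^{\rm sm}$.
- $T^{\rm sm}_{y,\mathbf x}\to Z^\circ_{\mathbf x}$ is defined like $T_y^{\rm sm}$, after also blowing up $\mathbf x$ and imposing double points there.

### 3.2. Their homology

**Lemma 3.1.** *Let $\mathbb V$ be a local system on $\mathcal U$. For $i\le2$, the groups $H_i(U_S,\mathbb V)$ form a local system $\mathcal H_i$ on $B$. There is a first-quadrant spectral sequence converging to $H_*(\mathcal U,\mathbb V)$, with $E^2_{pi}=H_p(B,\mathcal H_i)$ for $i\le2$. The same holds over open subsets of $B$.*

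*Proof.* In every $\Lambda_S$, the curves that are non-reduced or have total Milnor number above three have codimension at least four. At all other curves, $\Lambda_S$ versally deforms the singularities, marked by the points of $S$ that lie on them. There the family of discriminants is locally a product over $B$.

A general $3$-plane in one $\Lambda_S$ thus extends to a family of $3$-planes, over a ball in $B$, transverse to the strata of the discriminant. By Thom's isotopy lemma, their intersections with $\mathcal U$ form a fibre bundle. By the Lefschetz theorem, its fibres have the same homology as $U_S$ in degrees at most two.

Finally, the compactly supported direct images of $\mathbb V$ have as stalks the homology groups of the fibres, by Poincaré duality. Their Leray spectral sequence is the one required. ∎

**Proposition 3.2.** *For $r=5$, the group $\operatorname{Cl}(\bar T_y)$ has rank at most two, and $H_1(T^{\rm sm}_{y,\mathbf x},\mathbb Q)=0$.*

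*Proof.* Consider the invertible theta-characteristics on $C/S$ with the parity of $Y$. Put two of them in the same class if their difference dies in $H_1(X,\mathbb F_2)$. For $S\subset E$, the sheets of $T_y^{\rm sm}$ form one class. Let $\mathbb V$ be the local system on $\mathcal U$ of complex functions with sum zero on each class. We claim that
$$H_i(\mathcal U,\mathbb V\otimes\mathbb E)=0\qquad(i\le2) \tag{2}$$
for every complex local system $\mathbb E$ of finite rank on $B$.

Decompose $\mathbb V$ under the group that changes an even number of the five gluing signs. For each character there are three nodes such that the character is trivial on the even changes at those nodes. Fix $C$ and the other four points. Let the remaining points, say $p_1,\dots,p_6$, move in the complement $C^*$ of these four. It suffices to prove the vanishing on this configuration space.

Let $C'$ be $C$ with the two fixed pairs identified. Our summand consists of functions on the square roots of $\omega_{C'}(p_1+\dots+p_6)$. Moving any $p_i$ along a loop translates these roots by the class of the loop. So the summand is a sum of systems $\alpha^{\boxtimes6}$, where $\alpha$ is a quadratic character of $\pi_1(C^*)$. By the definition of $\mathbb V$, no $\alpha$ factors through $\pi_1(X)$.

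The restriction of $\mathbb E$ comes from $X^6$. Filtering it, we may assume that it is an external product of systems $\mathbb E_i$. Then $H^0(C^*,\alpha\otimes\mathbb E_i)=0$.

The Leray spectral sequence for the inclusion of the configuration space in $(C^*)^6$ has terms indexed by the partitions of $\{1,\dots,6\}$ [17]. A block of size $b\ge2$ contributes in degree at least $b-1\ge b/2$. A singleton contributes in degree at least one, by the vanishing of $H^0$. So there is no cohomology in degree below three. Dualizing gives (2).

If $\mathcal H_i$ were the first non-zero system with $i\le2$, then $\mathbb E=\mathcal H_i^*$ would contradict (2). Hence
$$H^i(T_y^{\rm sm},\mathbb Q)=H^i(U_S,\mathbb Q)\qquad(i\le2).$$

The discriminant in $\Lambda_S$ is irreducible, so $b_1(U_S)=0$ and $\operatorname{Pic}(U_S)$ is finite. Taking norms shows that every line bundle on $T_y^{\rm sm}$ has zero rational Chern class. Since $b_1=0$, it is torsion.

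Thus $\operatorname{Cl}(\bar T_y)_{\mathbb Q}$ is spanned by the divisors over the discriminant. By Corollary 2.5(a) there are two, according to whether the new node is split.

With double points at $\mathbf x$, let the punctures move in $X'\setminus\mathbf x$. The only new degeneration in codimension at most two is a node on an exceptional curve, and it is versally deformed. Using planes in place of $3$-planes, Lemma 3.1 holds for $i\le1$. The same argument then gives $b_1=0$. ∎

### 3.3. Their most singular members

Put $\Lambda_y^\infty=E+|L'-E|\subset\Lambda_S$.

**Lemma 3.3.** *Let $C\in\Lambda^\infty_y\cap P^\circ$. Every component of $\pi^{-1}(C)\cap Y$ whose sheaves are not invertible at $y$ meets $T_y$.*

*Proof.* The image of $Z_y$ in $\bar Y$ is irreducible and finite over the smooth variety $\Lambda_y\cap P^\circ$. This map is therefore universally open, and it suffices to treat a general $C$.

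On $X'$ this curve is the nodal curve $E+C'$. On a nearby $\tilde C\in U_S$, the part close to $E$ is connected and contains $S$. So any spin structure on $C^{\rm out}$ extends to an invertible theta-characteristic on $\tilde C/S$, of either parity. Its limit on $C$ is not invertible at $y$. Now apply Lemma 2.3. ∎

## 4. The first homology group

**Proposition 4.1.** *Let $\mathbf x$ have at most five points, and let $r$ be $1$ or $5$. For general $y$, the map*
$$H_1(T^{\rm sm}_{y,\mathbf x},\mathbb Z)\to H_1(Z^\circ_{\mathbf x},\mathbb Z)$$
*is surjective.*

*Proof.* All loci are taken inside $Z^\circ_{\mathbf x}$. The image is independent of general $y$. Consider a finite abelian étale cover that is trivial on $T_y^\nu$ for general $y$. We must show that it is trivial.

Fix $y_0$ and a section $s_0$ over $T^\nu_{y_0}$. For general $y$, let $s_y$ be the section over $T_y^\nu$ that agrees with $s_0$ on the irreducible variety $T_y\cap T_{y_0}$.

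*Step 1. The cover is trivial on $Z^\circ_{\mathbf u}$, where $\mathbf u=(\mathbf x,z,z',y)$ with $z,z',y$ general.*

Take a general line $\ell\subset\Lambda_{\mathbf u}\cap\Lambda_y^\infty$, and let $D$ be the part of $Z_{\mathbf u}$ over $\ell$. Every sheaf in $D$ has a split node at $z$ or at $z'$.

Let $\Phi$ be a component of a fibre of $D\to\ell$. Move it into $T^0_{y_0}$ by Corollary 2.5(b). The branches of $T_y$ along $\Phi$ move with it, since they depend only on the jets at $y$. At the end of the homotopy, $s_0$ is a section that agrees with $s_y$ on all these branches. Hence $\Phi$ itself has a section agreeing with $s_y$ at every point of $T_y^\nu$ above it.

Such points exist by Lemma 3.3. Since $T_y^\nu$ is proper over $\bar Y$ near these fibres, the sections fit together continuously over $D$. So the cover is trivial near $D$, hence over a general line of $\Lambda_{\mathbf u}$ close to $\ell$. The Lefschetz theorem finishes this step.

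*Step 2. If the cover is trivial on $Z^\circ_{\mathbf u,x}$ for general $x$, then it is trivial on $Z^\circ_{\mathbf u}$.*

On each $Z^\circ_{\mathbf u,x}$, choose the section that agrees with $s_0$ on its irreducible intersection with $T^0_{y_0}$. By uniqueness, these define a section over a dense open subset of $R\subset Z_{\mathbf u}$, hence over $R^\nu$.

Let $\Pi$ be a general plane. Over an extra cusp, or a tacnode at a point of $\mathbf u$, the divisor $R$ is unibranch. So along $R^\Pi$ it has two branches only at sheaves with two extra split nodes. The space of such sheaves, with the nodes ordered, is irreducible and meets $T^0_{y_0}$. There the sections on both branches equal $s_0$, so they agree everywhere.

The cover is thus trivial on $R^\Pi$. It is trivial on $Z^\Pi$ by Lemma 2.6, and on $Z^\circ_{\mathbf u}$ by the Lefschetz theorem.

Apply Step 2 three times. ∎

**Corollary 4.2.** *The group $\operatorname{Pic}(Y)$ is finitely generated. If $\mathbf x$ has at most five points, a line bundle on $Z_{\mathbf x}$ that is numerically trivial over a general plane of $\Lambda_{\mathbf x}$ is torsion.*

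*Proof.* Propositions 3.2 and 4.1 give $b_1(Z^\circ_{\mathbf x})=0$. So a smooth compactification has trivial $\operatorname{Pic}^0$, which proves the first assertion.

For the second, remove a subset of codimension at least two so that $Z_{\mathbf x}$ becomes smooth and quasi-finite over $\Lambda_{\mathbf x}$. The rational Chern class vanishes by the Lefschetz theorem. Since $b_1=0$, the bundle is torsion. ∎

## 5. The rank of the Picard group

Take $r=5$. Let $\mathcal N\subset\operatorname{Pic}(Y)_{\mathbb Q}$ be the kernel of the map to $\operatorname{Cl}(\bar T_y)_{\mathbb Q}$, for very general $y$. It has codimension at most two, by Proposition 3.2.

Let $\mathcal N_j$ be the kernel of restriction to $Z_{\mathbf x}$, for a very general $j$-tuple $\mathbf x$. Thus $\mathcal N_0=0$. These kernels are well defined because $\operatorname{Pic}(Y)$ is countable.

### 5.1. From $T_y$ to five split nodes

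**Proposition 5.1.** *We have $\mathcal N\subset\mathcal N_5$.*

*Proof.* Let $\xi$ be a line bundle whose class on $\bar T_y$ vanishes for general $y$. It is trivial on $T_y^0$, since $T_y^0\to\bar T_y$ contracts no divisor.

Choose general points $\mathbf x=(z_1,z_2,z_3,y,y')$ and a general plane
$$\Pi_0\subset\Lambda_{\mathbf x}\cap\Lambda^\infty_y\cap\Lambda^\infty_{y'}.$$
Let $D$ be the part of $Z_{\mathbf x}$ over $\Pi_0$. Every sheaf in $D$ has a split node at some $z_i$.

We show that $\xi$ is numerically trivial on $D$. Its rational Chern class then vanishes near $D$, hence over a general plane close to $\Pi_0$, and Corollary 4.2 applies. Let $\Phi=\prod\Phi_p$ be a component of a fibre of $D\to\Pi_0$.

*(i) $\xi$ is numerically trivial on $\Phi$.* Use Corollary 2.5(b) to move $\Phi$ into $T^0_{y''}$, for a further general point $y''$.

*(ii) $\xi$ is trivial on the part of $T^\nu_y$ over $D$, and likewise for $y'$.* On $T_y^\nu$, the bundle $\xi$ is given by a divisor that is exceptional over $\bar T_y$. By (i), it is numerically trivial on the fibres in question, hence on the neighbouring fibres. The negativity lemma shows that the divisor is zero near them.

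*(iii) $\xi$ is torsion on every smooth projective curve mapping to $\Phi$.* A numerically trivial bundle on a product of smooth curves is an external product. So it suffices to treat a curve $\Gamma$ mapping to one factor $\Phi_p$. For the same reason, and because the other factors are connected, $\xi|_\Gamma$ does not depend on the other coordinates.

One of $y,y'$ differs from $p$, say $y$. By Lemma 3.3, we may choose the coordinate in $\Phi_y$ so that $\Gamma$ maps into $T_y$. A finite cover of $\Gamma$ lifts to $T_y^\nu$, and (ii) applies.

*(iv) $\xi$ has degree zero on every curve in $D$.* Consider a curve not contained in a fibre. By Lemma 3.3, some curve in $D\cap T_y$ has the same image in $\bar Y$. On that curve $\xi$ has degree zero, by (ii).

After a finite base change, the two curves become sections. They are joined in the generic fibre of $D\to\bar Y$ by a chain of curves meeting at rational points. Each link gives a smooth fibred surface with two sections. By (iii), $\xi$ is torsion on its generic fibre, so it is a vertical $\mathbb Q$-divisor. By (i) and Zariski's lemma, it is numerically a multiple of a fibre. It therefore has the same degree on both sections. ∎

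### 5.2. Removing the nodes

**Proposition 5.2.** *The divisors $W_M\subset Y$ form a basis of $\mathcal N_5$.*

*Proof.* Fix a very general $j$-tuple $\mathbf x$ with $j\le4$, and work over the curves with simple singularities. The position of the extra node gives a map
$$p:R^\nu\to X_{\mathbf x}.$$
It factors through the projective bundle of pairs consisting of a point of $X_{\mathbf x}$ and a curve singular there. The variety $R^\nu$ is finite over an open subset of this bundle whose complement has codimension at least two.

Away from the exceptional curves, the fibres of $p$ are irreducible: they are dense in the varieties $Z_{\mathbf x,x}$. The divisors over the exceptional curve of $x_i$ parametrize curves with a tacnode at $x_i$, and sheaves coming from the normalization. By Corollary 2.5(a), exactly one of these divisors is not canonical outside $\mathbf x$. If $j\ge2$ there is no other, because a split node remains.

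If $j=1$, each square root $M$ gives one more such family $D_M$. Let $\delta_1,\delta_2,\delta_3$ be the chain of vanishing cycles of the tacnode, and let $q_M$ be the form of $M$. The conditions $q(\delta_1)=q(\delta_3)=0$ force
$$q=q_M+\delta_2+a\delta_1+b\delta_3 .$$
This is $q_M$ plus a vanishing cycle, so $D_M\subset W_M$. In particular, $D_M$ occurs in $R^\nu$ exactly when $W_M\subset Y$.

Now let $\xi\in\mathcal N_{j+1}$. It vanishes on the generic fibre of $p$, so in $\operatorname{Cl}(R^\nu)_{\mathbb Q}$ we have
$$\xi=p^*\eta+\sum c_MD_M,$$
where the sum occurs only for $j=1$.

Restrict to the sheaves that are also non-invertible at a further general point $x'$. There $\xi$ vanishes, and the $D_M$ do not meet this locus. Up to codimension two, the locus is finite over a projective bundle on $X_{\mathbf x}\setminus x'$. Taking norms gives $\eta=0$.

If all $c_M$ vanish, then $\xi$ is numerically trivial on $R^\Pi$ for a general $3$-plane $\Pi$. Lemma 2.6 and Corollary 4.2 give $\xi\in\mathcal N_j$. Hence $\mathcal N_1=0$ and $\mathcal N_5=\mathcal N_2$, and $\mathcal N_2$ injects into the span of the $D_M$.

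The $D_M$ are independent. Indeed, a rational function with divisor supported on them is constant on the general fibres of $p$. It thus comes from a unit on $X\setminus x_1$, which is constant.

Finally, a sheaf in $W_M$ agrees with $M|_C$ outside a single point. So $W_M$ misses every $Z_{x_1,x_2}$ and belongs to $\mathcal N_2$. Its restriction to $R^\nu$ is a positive multiple of $D_M$. ∎

### 5.3. End of the proof of Theorem 1.1

By the last two propositions, the $W_M$ are independent and span a subspace of codimension at most two. They vanish on $Z_{x_1,x_2}$, while $\mathcal L$ does not. It remains to find a curve on which $\mathcal L$ and the $W_M$ have degree zero and $\mathcal D$ does not.

Let $f$ have an ordinary quadruple point. For a general linear form $\ell$ in local coordinates, write $f=\ell c-b^2$ with $b\in\mathfrak m^2$ and $c\in\mathfrak m^3$. The symmetric matrices
$$\begin{pmatrix}\ell&b\\ b&c\end{pmatrix}$$
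give infinitely many non-isomorphic germs, since their entries generate the ideals $(\ell)+\mathfrak m^2$.

By Lemma 2.4, each occurs in $Y$ together with a split node elsewhere. So some fibre of $\pi$ contains a curve lying in a locus $Z_{x_1,x_2}$. On it, $\mathcal L$ and the $W_M$ have degree zero. But $\mathcal D$ has positive degree, because the theta divisor of an integral curve is ample [14]. ∎

## 6. The torsion subgroup

Assume that $X$ is simply connected, and put $Q=H_2(X,\mathbb F_2)/\langle K,L\rangle$. The units on $Y$ are constant, so the torsion of $\operatorname{Pic}(Y)$ is dual to the finite group $G=H_1(Y,\mathbb Z)$. We must prove that $G\cong Q$.

For a smooth $C\in|L|$, there is an exact sequence
$$0\to H_2(X,\mathbb F_2)/\langle L\rangle\to H_2(X,C;\mathbb F_2)\xrightarrow{\ \partial\ }H_1(C,\mathbb F_2)\to0 .$$
The middle group is spanned by the Lefschetz thimbles $\tilde\delta$.

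### 6.1. Construction of a cover

The next lemma is the computation of $w_2$ for a Lefschetz fibration; compare [16].

**Lemma 6.1.** *Let $t_1,\dots,t_N$ be the standard twists of a Lefschetz pencil, and let $S$ be an even set of base points, possibly empty. Let $q_0$ be a square root of $\omega_C(S)$. Put $q_i=t_iq_{i-1}$ and $\epsilon_i=1+q_{i-1}(\delta_i)$. Then*
$$\sum\epsilon_i\tilde\delta_i=K\quad\text{in }H_2(X,C;\mathbb F_2).$$

*Proof.* Let $\tilde X$ be the total space of the pencil, and $E_S$ the sum of the exceptional curves over $S$. Cut the base along the vanishing paths. Over the remaining disc, $q_0$ extends to a square root of $K_{\tilde X}(E_S)$.

On the two sides of the $i$-th path, this root restricts to $q_{i-1}$ and $q_i$. These can be glued away from the thimble. The gluing extends across the thimble exactly when $\epsilon_i=0$. So, modulo $2$ and modulo fibres, $K_{\tilde X}+E_S$ is represented by $\sum\epsilon_i\tilde\delta_i$. Push forward to $X$. ∎

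**Proposition 6.2.** *The group $G$ surjects onto $Q$.*

*Proof.* Fix a form $q$ belonging to $Y$. Let a meridian of the discriminant with thimble $\tilde\delta$ act on $V=H_2(X,C;\mathbb F_2)/\langle K\rangle$ by
$$u\mapsto u+\bigl(1+(q+\partial u)(\delta)\bigr)\tilde\delta .$$
This lifts (1) through $u\mapsto q+\partial u$. Its linear part is the Picard–Lefschetz transformation. Hence conjugating one such map by another gives the map attached to the transformed thimble.

Two such maps therefore commute if $\delta\cdot\delta'=0$, and satisfy the braid relation if $\delta\cdot\delta'=1$. This verifies the Zariski–van Kampen relations at the tangencies, nodes and cusps of a general plane section of the discriminant. The remaining relation $t_N\cdots t_1=1$ holds by Lemma 6.1.

We obtain a $Q$-cover of the part of $Y$ over smooth curves. Each meridian acts as an involution, and fixes a point whenever it fixes its image. By purity, the cover extends to an étale cover of $Y$. It is connected by Lemma 2.2, applied to the thimbles in $V$. ∎

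### 6.2. End of the proof of Theorem 1.2

We show that $G$ is a quotient of $Q$. Take $r=1$ in Section 3. The parity determines the gluing, so the sheets over $(S,C)\in\mathcal U$ are the square roots of $\omega_C(p_1+p_2)$. They correspond to the forms on $H_1(C\setminus S,\mathbb F_2)$ with value $1$ around each puncture, and they make up a cover $\mathcal T\to\mathcal U$.

Pull back the universal abelian cover of $Y$ to $T_y^{\rm sm}$. The result is connected by Proposition 4.1. Let $\Omega$ be its fibre over a curve $C\in U_S$. It is unramified in codimension one over $\bar T_y$. Hence:

$(*)$ *A meridian $t_\delta$ acts on $\Omega$ as an involution, and fixes the points where $q(\delta)=1$.*

By Lemma 3.1, a fibre of $\mathcal T\to B$ has the same $H_0$ and $H_1$ as the preimage of a ball. So $G$-covers of the fibres continue uniquely along paths and homotopies in $B$, and $(*)$ persists.

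A loop in $\mathcal U$, together with a null-homotopy of its image in $B$, therefore permutes $\Omega$ and commutes with $G$. In particular, $\pi_2(B,\operatorname{Conf}_2C)$ acts, by moving the points on the fixed curve $C$. Its subgroup $\pi_2(B)=H_2(X',\mathbb Z)^2$ acts through $G$.

*The classes $(E_i,0)$ act trivially.* Over $\operatorname{Conf}_2E$, the whole of $\mathcal T$ maps to $Y$, so the $G$-cover is defined there. This connected space contains the sphere $E_i\times\{p\}$ for any $p\in E\setminus E_i$.

*A small loop $\beta$ of $p_1$ around $p_2$ acts trivially*, when its null-homotopy is taken inside a small ball. To see this, fix $p_2\in E_1$ and let $p_1$ circle it in $E_1$, while the curve stays close to one tangent to $E_1$ at $p_2$. Each lift of this loop to $\mathcal T$ is closed. Its image in $Y$ bounds the disc obtained by letting $p_1$ tend to $p_2$.

So the loop acts trivially when its null-homotopy is the complementary disc in $E_1$. The two null-homotopies differ by $(\pm E_1,0)$, which acts trivially.

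The kernel of $\pi_2(B,\operatorname{Conf}_2C)\to\pi_2(X',C)^2$ is normally generated by $\beta$. We thus get two commuting actions $\tau_1,\tau_2$ of $\pi_2(X',C)$.

*These actions coincide.* Given a based thimble $u$, move $C$ close to the nodal curve and bring both points onto the neck. They separate three parallel vanishing cycles $\delta_0,\delta_1,\delta_2$. Exchanging the order of the points replaces $\delta_1$ by a cycle $\delta_1'$. Modulo $\beta$, the point-pushing formula gives
$$\tau_1(u)=t_{\delta_0}t_{\delta_1}^{-1},\qquad \tau_2(u)=t_{\delta_1}t_{\delta_2}^{-1}=t_{\delta_0}t_{\delta_1'}^{-1}.$$
Moreover, $q(\delta_0)=q(\delta_2)\ne q(\delta_1)=q(\delta_1')$. By $(*)$, both operators equal $t_{\delta_0}$ where $q(\delta_0)=0$, and both equal $t_{\delta_1}$ elsewhere. So they are the same involution.

Based thimbles generate $\pi_2(X',C)$. Hence $\tau_1=\tau_2$, and the image is abelian of exponent two. By the relative Hurewicz theorem, the action factors through an action $\tau$ of $H_2(X',C;\mathbb F_2)$.

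The same computation gives
$$t_\delta=\tau(\tilde\delta)^{\,1+q(\delta)}$$
for a node close to the punctures. It holds for every meridian by continuity along the irreducible discriminant. Meridians generate $\pi_1(U_S)$, so $\tau$ is transitive on $\Omega$.

The stabilizer of a form is $H_2(X',\mathbb F_2)/\langle L'\rangle$, which therefore surjects onto $G$. This surjection kills $E_1$ and $E_2$. It kills $K_{X'}$ by Lemma 6.1, applied to a general pencil in $\Lambda_S$. So $G$ is a quotient of $Q$.

With Proposition 6.2 this gives $G\cong Q$, and Theorem 1.1 supplies the rank. ∎

## 7. Proof of Theorem 1.3

We first list the prime divisors on which $h^0\ge2$. They are invariant under $PGL_3$, so we may consider sheaves whose support avoids a fixed point. Projection from that point gives a bundle
$$\bigoplus_i\mathcal O_{\mathbb P^1}(i-1)^{n_i},$$
where $n_i=n_{-i}$ is positive exactly on an interval $|i|\le e$.

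Sorger shows in [13, §3.3] that the stable sheaves of a given type, if there are any, form an irreducible set of codimension
$$\sum_{i\ge1}\left(\binom{n_i}{2}-2(i-1)n_i\right)+\sum_{i<j,\ i+j\ge2}n_in_j .$$
For $e\ge1$, substitute $n_i=1+a_i$. The expression becomes
$$(e-1)a_0+\sum_{0<i<e}2(e-i)a_i+a_e+\sum_{i\ge1}\binom{a_i}{2}+\sum_{i<j,\ i+j\ge2}a_ia_j .$$
It equals one in exactly three cases:

1. $e=1$ and $a_1=1$. Then $h^0=2$.
2. $e=2$, $a_0=1$, and the other $a_i$ vanish. Then $d=6$.
3. $e\ge2$, $a_{\pm e}=1$, and the other $a_i$ vanish. Then $d=2e+3$ and $h^0=(d^2-9)/8$.

The third case is the one omitted in [13]. It does occur, and it is $W$. Indeed, the sections of $\mathcal O((d-3)/2)$ that vanish at the node survive the change of gluing, and they form a space of dimension $(d^2-9)/8$.

Next we show that $W$ is Cartier. A semistable sheaf of degree $c$ with $\chi=0$ has a splitting type without gaps [9, Lemme 3.12]. Since $h^0=h^1$, this gives $h^0\le(c^2-1)/8$. For a strictly semistable sheaf of degree $d$ we obtain, for some $0<c<d$,
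$$h^0\le\frac{c^2+(d-c)^2-2}{8}\le\frac{d^2-2d}{8}<\frac{d^2-9}{8}.$$
So $W$ lies in the locus of stable sheaves, which is smooth.

On the complement of $W$, Sorger's list of divisors is complete and his computations [13, §§5–6] apply. They show that this complement has only constant units, and that $\mathcal L$ and $\mathcal D$ freely generate its Picard group, of index two in its class group. Restoring the Cartier divisor $W$ adds one free generator to both groups. ∎

**Question 7.1.** What is the torsion subgroup of $\operatorname{Pic}(Y)$ when $X$ is not simply connected?
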